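# Energy functionals and Kähler-Einstein metrics: a short proof of the properness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rubinstein's theorem that a Fano manifold with finite automorphism group is Kähler-Einstein exactly when Ding's functional, or any one of the Chen-Tian functionals, is proper on the Kähler forms of positive Ricci curvature. Tian's properness theorem is not assumed. We derive it, in its linear form, from an elementary estimate along Aubin's continuity path. Neither the Kähler-Ricci flow nor weak geodesics are used.

## 1 Introduction

The aim of this article is to prove the characterization of Kähler-Einstein Fano manifolds by the energy functionals $F,E_0,\dots,E_n$ using only the classical tools of the continuity method.

Unlike manifolds with negative or zero first Chern class [A1, Y], a Fano manifold need not carry a Kähler-Einstein metric. Tian [T2] found that, in the absence of holomorphic vector fields, existence is decided by the properness of Ding's functional $F$, or of Mabuchi's K-energy $E_0$, on the space $\mathcal H_{c_1}$ of Kähler forms in the first Chern class (the definitions are recalled below). The harder half of this criterion is that existence implies properness. Its linear form is due to Phong, Song, Sturm and Weinkove:

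**Theorem 1.1.** [T2, TZ, PSSW] *Suppose that $M$ is Fano, $\operatorname{Aut}(M)$ is finite, and $\omega\in\mathcal H_{c_1}$ is Kähler-Einstein. Then there are $\delta,C>0$ such that $F(\omega,\cdot)\ge\delta I(\omega,\cdot)-C$ on $\mathcal H_{c_1}$.*

Chen and Tian [CT] introduced higher analogues $E_1,\dots,E_n$ of the K-energy, and Song and Weinkove [SW] extended Tian's criterion to $E_1$. Rubinstein treated all of them by working on the set $\mathcal H^+_{c_1}$ of forms with positive Ricci curvature. His main theorem and its companion read as follows.

**Theorem 1.2.** [R, Theorem 1.3] *For a Fano manifold $M$ of dimension $n$ with $\operatorname{Aut}(M)$ finite, and any $0\le k\le n$, these conditions are equivalent:*

*(i) $M$ carries a Kähler-Einstein metric;*

*(ii) $E_k$ is proper on $\mathcal H^+_{c_1}$;*

*(iii) $F$ is proper on $\mathcal H^+_{c_1}$.*

**Theorem 1.3.** [R, Theorem 1.4] *If $M$ is Fano and one of $F,E_0,\dots,E_n$ has a lower bound on $\mathcal H^+_{c_1}$, then for every $\epsilon>0$ some $\eta\in\mathcal H_{c_1}$ satisfies $\operatorname{Ric}\eta>(1-\epsilon)\eta$.*

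The proof of Theorem 1.2 in [R] quotes Tian's theorem, for which there are two established approaches. The first [T2, TZ, PSSW] runs the continuity path backwards and smooths its metrics by the Kähler-Ricci flow, so that the implicit function theorem applies in Hölder spaces. This gives a weak inequality for a restricted class of potentials, which a second argument then improves. The other approach, due to Darvas and Rubinstein [DR] (see also [Da]), takes place in the finite energy completion of $\mathcal H_{c_1}$. It rests on convexity along weak geodesics [B], compactness results from pluripotential theory [BBEGZ], and the regularity and uniqueness of weak minimizers.

We prove all three theorems without these tools. Two observations make this possible.

The main one concerns the backward path $u_t$ issuing from a Kähler-Einstein form. With a suitable normalization, the arithmetic-geometric mean inequality gives $\Delta u_t+tu_t\ge0$. The $L^1$ norm of this function is therefore its integral, and the volume constraint makes that integral quadratically small, up to an error $O(1-t)$. Inverting $\Delta+1$ then bounds $u_t$ on a time interval of fixed length (Proposition 3.2). In [PSSW, §5] a bound of this kind is deduced from Tian's weak inequality. Here it is obtained directly.

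The second concerns the forward path. There $F$ and every $E_k$ are bounded above, up to constants, by $F(tu_t)$, and an inequality of Ding shows in one line that $F(tu_t)\le-t(1-t^{1/n})J(0,u_t)$. This gives both the existence half of Theorem 1.2 and Theorem 1.3.

The remaining ingredients are known, and we include their short proofs. The comparison of $E_k$ with $F$ is the idea of [R], building on [BM, DT]. The identities along the path come from [BM, D], and the passage from a bound on the backward path to properness follows [T2, PSSW].

Section 2 compares the functionals, with one computation deferred to the Appendix. Section 3 lists the classical results we quote and proves the estimates along the path. Section 4 proves the theorems.

**Setup and notation.** Throughout, $M$ is a connected Fano manifold of dimension $n$. We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\operatorname{Ric}\eta=-dd^c\log\eta^n$. The Laplacian is given by $(\Delta_\eta w)\eta^n=n\,dd^cw\wedge\eta^{n-1}$. The symbol $\int$ denotes integration over $M$ divided by $c_1^n([M])$, so that $\int\eta^n=1$ for $\eta\in\mathcal H_{c_1}$.

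Given a base form $\omega\in\mathcal H_{c_1}$, set
$$\omega_u=\omega+dd^cu,\qquad \mathcal H_\omega=\{u\in C^\infty(M):\omega_u>0\},\qquad \Delta_u=\Delta_{\omega_u}.$$
Define $f$ by $dd^cf=\operatorname{Ric}\omega-\omega$ and $\int e^f\omega^n=1$. The norms $\|\cdot\|_p$ are taken with respect to the probability measure defined by $\omega^n$.

## 2 The functionals and their comparison

The Aubin-Mabuchi energy $A$ is defined by $A(0)=0$ and $\frac d{dt}A(u_t)=\int\dot u_t\,\omega_{u_t}^n$. Integrating along a segment gives
$$A(v)-A(u)=\frac1{n+1}\sum_{j=0}^n\int(v-u)\,\omega_u^j\wedge\omega_v^{n-j}.\tag{1}$$
For $u,v\in\mathcal H_\omega$, Aubin's functionals of the pair $(\omega_u,\omega_v)$ are
$$I(u,v)=\int(v-u)(\omega_u^n-\omega_v^n),\qquad J(u,v)=\int(v-u)\,\omega_u^n-A(v)+A(u).$$
Integration by parts gives $I=\sum_{j=0}^{n-1}b_j$ and $J=\sum_{j=0}^{n-1}\frac{n-j}{n+1}b_j$, where
$$b_j=\int d(v-u)\wedge d^c(v-u)\wedge\omega_u^{n-1-j}\wedge\omega_v^j\ge0.$$
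Hence
$$0\le\tfrac1{n+1}I\le J\le\tfrac n{n+1}I.\tag{2}$$

We need two more standard inequalities, the first of which is Ding's [D].

**Lemma 2.1.** *For $u,v\in\mathcal H_\omega$ and $t\in[0,1]$,*
$$J(0,tu)\le t^{1+1/n}J(0,u),\tag{3}$$
$$|I(u,v)-I(0,v)|\le(n+1)\operatorname{osc}u.\tag{4}$$

*Proof.* By (2), $t\frac d{dt}J(0,tu)=I(0,tu)\ge(1+\frac1n)J(0,tu)$. Thus $t^{-1-1/n}J(0,tu)$ is nondecreasing, which gives (3). Next, integration by parts gives
$$I(u,v)-I(0,v)=\int u\,(\omega_v^n-\omega_u^n)+\sum_{j=0}^{n-1}\int u\,(\omega_v-\omega)\wedge\omega_u^j\wedge\omega^{n-1-j}.$$
Each of these $n+1$ terms integrates $u$ against a difference of two probability measures, which gives (4). ∎

We abbreviate $F(\omega,\omega_\varphi)$ and $E_k(\omega,\omega_\varphi)$ to $F(\varphi)$ and $E_k(\varphi)$. Ding's functional is
$$F(\varphi)=-A(\varphi)-\log\int e^{f-\varphi}\omega^n.$$
The Chen-Tian functionals, normalized as in [R], are determined by $E_k(0)=0$ and
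$$\frac d{dt}E_k(\varphi)=\int(\Delta_\varphi\dot\varphi)\,m_k-\frac{n-k}{k+1}\int\dot\varphi\,(m_{k+1}-m_0),\qquad m_j:=(\operatorname{Ric}\omega_\varphi)^j\wedge\omega_\varphi^{n-j}.\tag{5}$$
The second term is absent when $k=n$. A change of base form changes each of $F,E_0,\dots,E_n$ by an additive constant.

Such a functional is *proper* on $U\subseteq\mathcal H_{c_1}$ if, for each base form $\omega$, it is bounded below on $U$ by $\tau((I-J)(\omega,\cdot))$ for some smooth function $\tau$ with $\tau(s)\to\infty$ as $s\to\infty$. By (2), properness implies that $I(\omega,\cdot)$ is bounded on each sublevel set in $U$. Conversely, by (2) and (4), a lower bound $\delta I(\omega,\cdot)-C$ with $\delta>0$ for a single base form implies properness.

For $\varphi\in\mathcal H_\omega$ define $\rho=\rho(\varphi)$ by
$$\omega_\varphi^n=e^{f-\rho}\omega^n.$$
Then $\operatorname{Ric}\omega_\varphi=\omega_\rho$ and $F(\rho)=-A(\rho)$. Put $a_j=\int(\varphi-\rho)\,m_j$.

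**Proposition 2.2.** *There are constants $\kappa_k$, depending only on $\omega$, such that for all $\varphi\in\mathcal H_\omega$,*
$$E_k(\varphi)+\kappa_k=-A(\varphi)+\frac{a_0+\dots+a_k}{k+1}.\tag{6}$$

This is a form of [R, Proposition 2.6]; see also [L] and the Deligne pairing formula in [SW]. Written this way, it follows from a telescoping sum, given in the Appendix.

**Corollary 2.3.** *If $\omega_\varphi\in\mathcal H^+_{c_1}$, then for $0\le k\le n$,*
$$F(\varphi)\le E_k(\varphi)+\kappa_k\le F(\rho(\varphi)).\tag{7}$$

*Proof.* Since $\omega_\rho>0$,
$$a_{j+1}-a_j=\int d(\varphi-\rho)\wedge d^c(\varphi-\rho)\wedge\omega_\rho^j\wedge\omega_\varphi^{n-1-j}\ge0.$$
So the right side of (6) is nondecreasing in $k$. For $k=n$ it equals $-A(\rho)=F(\rho)$, by (1). For $k=0$ it is at least $F(\varphi)$, because Jensen's inequality gives
$$a_0\ge-\log\int e^{\rho-\varphi}\omega_\varphi^n=-\log\int e^{f-\varphi}\omega^n.\qquad∎$$

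## 3 Estimates along the continuity path

For $\psi\in\mathcal H_\omega$ and $t\in[0,1]$, consider Aubin's equation [A2] for $u\in\mathcal H_\omega$:
$$\omega_u^n=e^{f-tu-(1-t)\psi}\omega^n.\tag{8}$$
A solution satisfies $\operatorname{Ric}\omega_u=t\omega_u+(1-t)\omega_\psi$.

Apart from linear elliptic theory, we quote only the following four classical results.

**(a)** (Aubin, Yau [A1, A2, Y]; see also [T3, Chapters 5–6].) For $\psi=0$, equation (8) has a smooth family of solutions on some interval $[0,t_0)$. For fixed $\psi$, a set of solutions that is bounded in $C^0$ is relatively compact in $\mathcal H_\omega$ for the $C^\infty$ topology.

**(b)** (Bochner's formula [A2; T3, Chapter 6].) If $\operatorname{Ric}\eta\ge t\eta$, then the positive eigenvalues of $-\Delta_\eta$ are at least $t$. They exceed $t$ if $\operatorname{Ric}\eta>t\eta$, or if $M$ has no nonzero holomorphic vector field.

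**(c)** (The Green function bound [BM, §3] and Myers' theorem.) For each $\eta\in\mathcal H_{c_1}$ there is a constant $\gamma(\eta)$ such that $\Delta_\eta w\ge-n$ implies $\sup w\le\int w\,\eta^n+\gamma(\eta)$. If $\operatorname{Ric}\eta\ge t\eta$ with $t>0$, one may take $\gamma(\eta)=C_n/t$, where $C_n$ depends only on $n$.

**(d)** (Hörmander, Tian [T1].) There are $\alpha\in(0,\frac12]$ and $C$, depending only on $(M,\omega)$, such that $\int e^{-\alpha\psi}\omega^n\le C$ for all $\psi\in\mathcal H_\omega$ with $\sup\psi=0$.

The linearization of (8) is $\Delta_u+t$. By (b) it is invertible for $0<t<1$, and also for $t=1$ when $\operatorname{Aut}(M)$ is finite. By (a) and the implicit function theorem, a smooth family of solutions therefore continues past an endpoint $T\in(0,1)$ of its interval whenever it stays bounded in $C^0$ as $t\to T$.

Applying (c) to $v-u$ with $\eta=\omega_u$, and to $u-v$ with $\eta=\omega_v$, and adding, we get
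$$\operatorname{osc}(u-v)\le I(u,v)+\gamma(\omega_u)+\gamma(\omega_v),\qquad u,v\in\mathcal H_\omega.\tag{9}$$

**Lemma 3.1.** [BM, D] *Let $u_t$ be a smooth family of solutions of (8). Set*
$$G(t)=t\big(A(u_t)-A(\psi)\big),\qquad \ell_\psi=\log\int e^{f-\psi}\omega^n.$$
*Then $G'(t)=J(u_t,\psi)\ge0$ and $G''(t)\ge0$. Moreover, for $t>0$,*
$$\|t(u_t-\psi)-\ell_\psi\|_\infty\le t\big(I(u_t,\psi)+\gamma(\omega_\psi)\big)+C_n.\tag{10}$$

*Proof.* Differentiating (8) gives $\Delta_u\dot u+t\dot u=\psi-u$. Hence $t\int\dot u\,\omega_u^n=\int(\psi-u)\,\omega_u^n$, and
$$G'=A(u)-A(\psi)+\int(\psi-u)\,\omega_u^n=J(u,\psi).$$
Differentiating again and using (b),
$$G''=\int(\psi-u)(\Delta_u\dot u)\,\omega_u^n=\int(\Delta_u\dot u+t\dot u)(\Delta_u\dot u)\,\omega_u^n\ge0.$$
By (8), the function $e^{\ell_\psi-t(u-\psi)}$ has mean $1$ for the probability measure defined by $e^{f-\psi-\ell_\psi}\omega^n$. So $t(u-\psi)-\ell_\psi$ vanishes somewhere, and (10) follows from (9) with $\gamma(\omega_u)=C_n/t$. ∎

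We now come to the main estimate. The point is that its constants do not depend on $\psi$.

**Proposition 3.2.** *Suppose that $\omega$ is Kähler-Einstein and $\operatorname{Aut}(M)$ is finite. There are $\epsilon\in(0,\frac12]$ and $C$, depending only on $(M,\omega)$, with the following property. If $\psi\in\mathcal H_\omega$ has $\sup\psi=0$, and $u_t$, $t\in[1-\epsilon,1]$, is a smooth family of solutions of (8) with $u_1=0$, then $\|u_t\|_\infty\le C$.*

*Proof.* Here $f=0$. Write $\Delta=\Delta_\omega$ and $p=1+\frac1n$. All constants below depend only on $(M,\omega)$.

By (b), the self-adjoint operator $\Delta+1$ is invertible. Its inverse maps $L^{n+1}$ boundedly into $W^{2,n+1}$, which embeds in $C^0$ because $\dim_{\mathbb R}M=2n$. By duality,
$$\|w\|_p\le C\|\Delta w+w\|_1,\qquad w\in C^\infty(M).\tag{11}$$

We claim that every solution $u$ of (8) with $t\in[1-\alpha,1]$ and $\|u\|_p\le\frac12$ satisfies
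$$\|u\|_\infty\le C\qquad\text{and}\qquad\|u\|_p\le K\big(\|u\|_p^p+1-t\big)\tag{12}$$
for a constant $K$.

Since $\psi\le0$, we have $\omega_u^n/\omega^n\ge e^{-tu}\ge1-tu$. Therefore
$$I(0,u)=\int(u-\inf u)(\omega^n-\omega_u^n)\le\int(u-\inf u)\,tu\,\omega^n\le\|u\|_1\operatorname{osc}u\le\tfrac12\operatorname{osc}u.$$
As $t\ge\frac12$, (9) gives $\operatorname{osc}u\le I(0,u)+3C_n$. So $\operatorname{osc}u\le6C_n$ and $\|u\|_\infty\le6C_n+\frac12$. This is the first half of (12).

Next, the arithmetic-geometric mean inequality for the eigenvalues of $\omega_u$ relative to $\omega$ gives
$$1+\frac{\Delta u}n\ge\Big(\frac{\omega_u^n}{\omega^n}\Big)^{1/n}\ge e^{-tu/n}\ge1-\frac{tu}n.$$
Thus $\Delta u+tu\ge0$. Since $\int e^{-tu-(1-t)\psi}\omega^n=1$, it follows that
$$\|\Delta u+tu\|_1=\int tu\,\omega^n=\int(e^{-tu}-1+tu)\,\omega^n+\int e^{-tu}\big(e^{-(1-t)\psi}-1\big)\,\omega^n.$$
Because $u$ is bounded and $p\le2$, the first integral on the right is at most $C\|u\|_2^2\le C'\|u\|_p^p$. The second is at most $C(1-t)$ by (d), since convexity of the exponential gives
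$$0\le e^{-(1-t)\psi}-1\le\frac{1-t}{\alpha}\,(e^{-\alpha\psi}-1).$$
Finally $\|\Delta u+u\|_1\le\|\Delta u+tu\|_1+\frac12(1-t)$, so (11) yields the second half of (12).

Now fix $r\in(0,\frac12]$ with $Kr^{p-1}\le\frac12$, and then $\epsilon\in(0,\alpha]$ with $K\epsilon<r/2$. By (12), the continuous function $t\mapsto\|u_t\|_p$ never takes the value $r$ on $[1-\epsilon,1]$. It vanishes at $t=1$, so it stays below $r$. The first half of (12) therefore holds on the whole interval. ∎

## 4 Properness and lower bounds

*Proof of Theorem 1.1.* Let $\psi\in\mathcal H_\omega$, normalized by $\sup\psi=0$. The function $u_1=0$ solves (8) at $t=1$, and the implicit function theorem extends it to a smooth family $u_t$ for $t$ slightly less than $1$. As long as this family exists, (2) and Lemma 3.1 give
$$I(u_t,\psi)\le(n+1)G'(t)\le(n+1)G'(1).$$
By (10), $u_t$ stays bounded while $t$ stays away from $0$. So the family extends to $(0,1]$.

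By (1), $G(t)$ is the mean of $t(u_t-\psi)$ for a probability measure. Letting $t\to0$ in (10), we find $\lim_{t\to0}G(t)\ge\ell_\psi-C_n$. Since $G$ is nondecreasing, $G\ge\ell_\psi-C_n$ on $(0,1]$.

Take $\epsilon$ from Proposition 3.2. We have $F(\psi)=G(1)-\ell_\psi$, so the convexity of $G$, followed by (2) and (4), gives
$$F(\psi)+C_n\ge G(1)-G(1-\epsilon)\ge\epsilon J(u_{1-\epsilon},\psi)\ge\frac{\epsilon}{n+1}I(0,\psi)-\epsilon\operatorname{osc}u_{1-\epsilon}.$$
By Proposition 3.2, the last term is bounded independently of $\psi$. ∎

*Proof of Theorems 1.2 and 1.3.* In Theorem 1.2, (i) implies (iii) by Theorem 1.1, and (iii) implies (ii) by the left inequality in (7).

For the remaining assertions take any base form $\omega$ and $\psi=0$. Extend the family $u_t$ given by (a) to a maximal interval $[0,T)$ with $0<T\le1$. Then $\rho(u_t)=tu_t$ and $\omega_{u_t}\in\mathcal H^+_{c_1}$. By Lemma 3.1, $tA(u_t)=G(t)\ge G(0)=0$. Hence
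$$F(tu_t)=-A(tu_t)\le tA(u_t)-A(tu_t)=J(0,tu_t)-tJ(0,u_t).$$
Combining this with (7) and (3), we obtain
$$F(u_t)\le E_k(u_t)+\kappa_k\le-t(1-t^{1/n})\,J(0,u_t)\le0.\tag{13}$$

Suppose that $E_k$ is proper on $\mathcal H^+_{c_1}$. Then (13) bounds $I(0,u_t)$ on $[0,T)$, and (10) bounds $\|u_t\|_\infty$ as $t\to T$. Hence $T=1$, and by (a) a subsequence of the $u_t$ converges smoothly to a solution of (8) at $t=1$. This solution defines a Kähler-Einstein form. So (ii) implies (i), and Theorem 1.2 is proved.

Suppose instead that $F$ or $E_k$ is merely bounded below on $\mathcal H^+_{c_1}$. If $T<1$, then $t(1-t^{1/n})$ has a positive limit as $t\to T$. So (13) bounds $J(0,u_t)$ near $T$, and (2) and (10) bound $\|u_t\|_\infty$ there, contradicting maximality. Hence $T=1$. Since $\operatorname{Ric}\omega_{u_t}>t\omega_{u_t}$ for all $t<1$, Theorem 1.3 follows. ∎

We close with two remarks.

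**Remark 4.1.** By the Calabi-Yau theorem, $\operatorname{Ric}$ maps $\mathcal H^+_{c_1}$ onto $\mathcal H_{c_1}$. Taking infima in (7) therefore gives, on any Fano manifold,
$$\inf_{\mathcal H_{c_1}}F=\inf_{\mathcal H^+_{c_1}}F=\inf_{\mathcal H^+_{c_1}}E_k+\kappa_k.$$
This recovers the equivalence of the lower bounds proved in [R, §4].

**Remark 4.2.** Finiteness of $\operatorname{Aut}(M)$ was used only to invert $\Delta_\omega+1$ at the Kähler-Einstein form. In particular, (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) on every Fano manifold. If a compact group of automorphisms preserves $\omega$, each step can be carried out with invariant functions. Properness on the invariant forms in $\mathcal H^+_{c_1}$ then yields an invariant Kähler-Einstein form. Likewise, if $\omega$ is Kähler-Einstein and no nonzero invariant function lies in the kernel of $\Delta_\omega+1$, the inequality of Theorem 1.1 holds for invariant forms.

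## Appendix

We prove Proposition 2.2. Along a path in $\mathcal H_\omega$ we have
$$\dot\rho=-\Delta_\varphi\dot\varphi,\qquad m_j=\omega_\rho^j\wedge\omega_\varphi^{n-j},\qquad dd^c(\varphi-\rho)=\omega_\varphi-\omega_\rho.$$
Differentiate $a_j$ and integrate by parts, omitting any term whose coefficient is zero:
$$\begin{aligned}\dot a_j&=\int(\dot\varphi-\dot\rho)\,m_j+j\int\dot\rho\,(m_{j-1}-m_j)+(n-j)\int\dot\varphi\,(m_j-m_{j+1})\\&=\int\dot\rho\,\big(j\,m_{j-1}-(j+1)m_j\big)+\int\dot\varphi\,\big((n+1-j)m_j-(n-j)m_{j+1}\big).\end{aligned}$$
Both integrands telescope in $j$, so
$$\sum_{j=0}^k\dot a_j=(k+1)\int(\Delta_\varphi\dot\varphi)\,m_k+\int\dot\varphi\,\big((n+1)m_0-(n-k)m_{k+1}\big).$$
Dividing by $k+1$ and subtracting $\frac d{dt}A(\varphi)=\int\dot\varphi\,m_0$ gives the right side of (5). As $\mathcal H_\omega$ is convex, (6) holds with $\kappa_k$ equal to the value of its right side at $\varphi=0$. ∎
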